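\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nov}{\operatorname{Nov}}

\title{Virtual fibering of singular and non-orientable hyperbolic 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The virtual fibering theorem provides fibered coverings that are orientable manifolds. We prove that every closed hyperbolic 3-orbifold has a finite covering that fibers over the circle and keeps a conjugate of every rotation of its group. This covering is non-orientable if the orbifold is. No other kind of torsion can be kept. As a consequence, every finite group of isometries of a closed hyperbolic 3-manifold lifts to a finite covering where it preserves a fibration, and where its rotations still have fixed points.
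\end{abstract}

\section{Introduction}

Let $\Gamma$ be a cocompact lattice in $\mathrm{Isom}(\HH)$. We say that the orbifold $\HH/\Gamma$ \emph{fibers over the circle} if it is the mapping torus of a diffeomorphism of a closed 2-orbifold. Answering a question of Thurston, Agol proved in \cite{Agol13} that some finite covering of $\HH/\Gamma$ fibers. The last step is his criterion \cite{Agol08} for residually finite rationally solvable (RFRS) groups. Friedl and Kitayama gave another account of this criterion in \cite{FK}, and Kielak an algebraic one in \cite{Kielak}.

These arguments discard the torsion of $\Gamma$, because RFRS groups are torsion free, and they do not control orientability. In the other direction, a fibration descends along a regular covering if its class is invariant, see for instance Cooper and Walsh \cite{CW}. The difficulty is to find an invariant fibered class, since an average of fibered classes may be zero.

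This leaves the equivariant version of Thurston's question: how much of the torsion of $\Gamma$, and which of its finite quotients, can survive in a fibered covering? We have not found it treated in the literature, even for a single rotation of order two. Here a \emph{rotation} is a non-trivial orientation-preserving isometry with a fixed point. The answer is the following.

\begin{theorem}\label{Thm:main}
Let $\Gamma$ be a cocompact lattice in $\mathrm{Isom}(\HH)$ and $\Gamma_*$ a normal subgroup of finite index. There is a subgroup $\Gamma'<\Gamma$ of finite index such that:
\begin{enumerate}[(a)]
\item $\HH/\Gamma'$ fibers over the circle;
\item every rotation of $\Gamma$ is conjugate in $\Gamma$ to an element of $\Gamma'$;
\item $\Gamma'$ maps onto $\Gamma/\Gamma_*$.
\end{enumerate}
\end{theorem}

Assertion (b) is optimal. By Remark~\ref{Rem:optimal}, \emph{a non-trivial finite subgroup of $\Gamma$ lies in a fibered subgroup of finite index if and only if it is generated by a rotation}. Applying (c) to the orientation character gives:

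\begin{corollary}
Every closed non-orientable hyperbolic 3-manifold has a non-orientable finite covering that fibers over the circle.
\end{corollary}

The version for finite group actions is Corollary~\ref{Cor:actions}.

A fibration has to be transverse to every component of the singular locus, and the proof is built around this condition. We first construct an irregular covering whose whole singular locus lies on a surface of minimal Thurston norm in the \emph{underlying manifold}. From then on we only take coverings of the underlying manifold, so no further torsion is lost. Finally, a fibration whose class is close to that of the surface can be made transverse to the singular locus.

Section~\ref{S:axis} constructs a closed surface through the axis of a given rotation, and Section~\ref{S:covering} the irregular covering. Fibered classes are found in Section~\ref{S:classes}. Transversality and the proof of Theorem~\ref{Thm:main} occupy Section~\ref{S:transverse}. The example in Section~\ref{S:example} shows that regular coverings do not suffice.

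\section{Surfaces through a rotation axis}\label{S:axis}

We write $\Lambda(H)$ and $\Omega(H)$ for the limit set and the domain of discontinuity of a subgroup $H<\Gamma$. The following known results are used throughout.

\begin{enumerate}[(A)]
\item The group $\Gamma$ acts properly and cocompactly on a CAT(0) cube complex \cite{KM,BW}. A hyperbolic group with such an action is virtually compact special \cite{Agol13}, hence virtually RFRS \cite{Agol08}, and its quasiconvex subgroups are separable. A quasiconvex subgroup of a compact special hyperbolic group is a retract of a subgroup of finite index \cite{HW}.
\item A finitely generated subgroup of $\Gamma$ is either quasiconvex or commensurable with the fiber group of a finite covering \cite{Agol04,CG,Canary}. In particular, it is quasiconvex if its limit set is not the whole sphere.
\item Every round annulus in $\partial_\infty\HH$ contains, as an essential curve, the limit set of a closed quasi-Fuchsian subgroup of $\Gamma$ \cite{KM}, see also \cite{BW,CF}.
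\end{enumerate}

\subsection{Quasi-Fuchsian groups in a sector}

We begin with Gitik's combination argument \cite{Gitik}, compare Baker and Cooper \cite{BC}. We include it because we need to locate the limit set.

\begin{lemma}\label{Lem:combination}
Let $A,B<\Gamma$ be infinite and quasiconvex, and let $\varepsilon>0$. There is a finitely generated group $G$, with $A\cap B\subset G\subset\langle A,B\rangle$, whose limit set contains $\Lambda(A)\cup\Lambda(B)$ and lies in the $\varepsilon$-neighborhood of this union.
\end{lemma}

\begin{proof}
Put $C=A\cap B$, let $o$ be the center of the ball model and write $|g|=d(o,go)$. For $x\in A$ and $y\in B$, the segments $[o,xo]$ and $[o,yo]$ stay uniformly close to the orbits $Ao$ and $Bo$. By discreteness, a point close to both orbits is uniformly close to $Co$. So there is $D$ with the following property: if the Gromov product $(xo\,|\,yo)_o$ exceeds $D$, then some $c\in C$ satisfies $d(co,xo)<|x|$ and $d(co,yo)<|y|$.

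The group $C$ is quasiconvex, hence separable. Given $\ell$, choose subgroups $A'<A$ and $B'<B$ of finite index, containing $C$, whose elements outside $C$ satisfy $|g|\geq\ell$. Let $G=\langle A',B'\rangle$.

Write $g\in G\setminus C$ as $x_1\cdots x_k$, with factors alternately in $A'\setminus C$ and $B'\setminus C$, and with $\sum|x_i|$ minimal. As we may replace $(x_i,x_{i+1})$ by $(x_ic,c^{-1}x_{i+1})$, minimality gives $(x_i^{-1}o\,|\,x_{i+1}o)_o\leq D$. For large $\ell$, the broken geodesic through $o,x_1o,x_1x_2o,\dots,go$ is therefore a uniform quasi-geodesic. Thus $[o,go]$ passes at a distance from $x_1o$ that is bounded independently of $g$ and $\ell$. Since $|x_1|\geq\ell$, the Euclidean distances from $go$ to $x_1o$, and from $x_1o$ to $\Lambda(A)\cup\Lambda(B)$, tend to zero uniformly as $\ell\to\infty$.
\end{proof}

Let $\delta$ be a non-trivial element of a torsion-free, orientation-preserving subgroup of finite index in $\Gamma$. Use cylindrical coordinates $(\rho,\theta,h)$ around its axis, whose endpoints we place at $0$ and $\infty$. Then $\delta(\rho,\theta,h)=(\rho,\theta+\tau,h+l)$ with $l>0$. The twisted angle
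$$
\vartheta=\theta-\tau h/l\ \in\ \R/2\pi\Z
$$
is $\delta$-invariant. It is defined off the axis and extends to $\mathbb{C}^*\subset\partial_\infty\HH$. For $0<\beta<\pi$, consider the spiral sector $U_\beta=\{z\in\mathbb{C}^* : |\vartheta(z)|<\beta\}$.

\begin{proposition}\label{Prop:sector}
For every $\beta$, there is a closed quasi-Fuchsian group $H<\Gamma$ with $\delta\in H$ and $\Lambda(H)\subset U_\beta\cup\{0,\infty\}$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma$ is torsion free and preserves the orientation. Along the spiral $\vartheta=0$, choose closed round discs $D_j\subset U_\beta$, $j\in\Z$, with $D_{j+p}=\delta D_j$ for some $p$. We require that consecutive boundary circles cross transversely, and that each disc is disjoint from its other $\langle\delta\rangle$-translates.

By (C), there are closed quasi-Fuchsian groups $A_j$, with $A_{j+p}=\delta A_j\delta^{-1}$, such that $\Lambda(A_j)$ is essential in a thin annulus just inside $\partial D_j$. If the annuli are thin enough, consecutive limit sets meet. Then $X=\bigcup_j\Lambda(A_j)$ is connected and $\delta$-invariant.

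The complement of the interior of $D_j$ is a compact subset of $\Omega(A_j)$. By residual finiteness, we may assume that every non-trivial element of $A_j$ moves it off itself. Ping-pong shows that
$$
B_j=\langle\delta,A_j\rangle\quad\text{satisfies}\quad \Lambda(B_j)\subset\{0,\infty\}\cup\bigcup_k\delta^kD_j .
$$
In particular $B_j$ is quasiconvex, by (B).

Now combine $B_1,\dots,B_p$ one at a time, using Lemma~\ref{Lem:combination}. At each step both groups contain $\delta$, so the new group does too. For small $\varepsilon$, its limit set meets the annulus $1\leq|z|\leq e^l$ only inside $U_\beta$. Being $\delta$-invariant, this limit set lies in $U_\beta\cup\{0,\infty\}$, and the new group is again quasiconvex. We obtain a convex cocompact group $G\ni\delta$ with $X\subset\Lambda(G)\subset U_\beta\cup\{0,\infty\}$.

The component of $\Lambda(G)$ containing $X$ is not a point. It is therefore the limit set of its stabilizer $G_0$, which is a one-ended free factor of $G$, see \cite{AM}. We have $\delta\in G_0$. The component $\Omega_0$ of $\Omega(G_0)$ containing $\mathbb{C}^*\setminus U_\beta$ is simply connected and $\delta$-invariant. Its stabilizer $H<G_0$ is the fundamental group of the closed surface $\Omega_0/H$. By (B), it is quasi-Fuchsian.
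\end{proof}

\subsection{Adding the rotation}

We denote by $|O|$ the underlying space of an orbifold $O$.

\begin{proposition}\label{Prop:block}
Let $r\in\Gamma$ be a rotation of order $n$, and let $R>0$. There is an orientation-preserving quasiconvex subgroup $K_r<\Gamma$ containing $r$ such that:
\begin{enumerate}[(a)]
\item $|\HH/K_r|\cong\Sigma_r\times\R$, where $\Sigma_r$ is a closed orientable surface of genus at least two;
\item the singular locus $L_r$ has order $n$ and consists of essential simple closed curves of $\Sigma_r=\Sigma_r\times\{0\}$, which together bound a subsurface $F_r$;
\item $L_r$ has an embedded tubular neighborhood of radius $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The centralizer of $r$ acts cocompactly on the axis of $r$, so it contains an element $\delta$ as above. Take $H$ from Proposition~\ref{Prop:sector}, with $\beta=\pi/2n$. The set
$$
W=\{|\vartheta|\geq\beta\}\cup\{\rho\leq R\}\subset\HH\cup\Omega(H)
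$$
has compact quotient by $\langle\delta\rangle$. Hence the elements $g\in H$ with $gW\cap W\neq\emptyset$ form finitely many double cosets of $\langle\delta\rangle$. By separability, we may replace $H$ by a subgroup of finite index containing $\delta$, so that $W/\langle\delta\rangle$ embeds in
$$
(\HH\cup\Omega(H))/H\cong\Sigma_r\times[0,1].
$$

The embedded annulus $\vartheta=\pi$ joins the closed geodesic of $\delta$ to a boundary component. Pushing that component along the annulus, we may assume that the geodesic is a simple curve $c$ on a level surface. If $c$ does not separate this surface, we pass to the double covering defined by intersection with $c$ modulo two. There $W/\langle\delta\rangle$ has two disjoint lifts, and the two lifts of $c$ bound a subsurface.

From each of the one or two copies of $W/\langle\delta\rangle$, remove the wedge $|\vartheta|>\pi/n$ and glue its faces by the rotation of angle $2\pi/n$. This yields a hyperbolic orbifold. Shrinking the interval $[\beta,2\pi-\beta]$ of the coordinate $\vartheta$ affinely gives a bi-Lipschitz homeomorphism from the original manifold to this orbifold. So the orbifold is complete, and it satisfies (a), (b) and (c).

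Its holonomy group $K_r$ is generated by the surface group and by the gluing rotations. These generate $\langle r\rangle$ and possibly a conjugate of $\langle r\rangle$ by an element of $H$. Thus $r\in K_r<\Gamma$. A small half-space in the region $\beta<|\vartheta|<\pi/n$ embeds in the orbifold, so $\Omega(K_r)\neq\emptyset$ and $K_r$ is quasiconvex.
\end{proof}

\section{Coverings with singular locus on a taut surface}\label{S:covering}

For a connected 3-manifold $P$, let $P^+$ be its orientation covering, with $P^+=P$ in the orientable case. The preimage in $P^+$ of a subset $X$ is denoted by $X^+$. For a closed surface $S$, let $\chi_-(S)$ be the sum of $\max(0,-\chi)$ over its components.

\begin{definition}
A non-empty closed co-oriented surface $\Sigma\subset P$ is \emph{taut} if its components have negative Euler characteristic and $\Sigma^+$ minimizes $\chi_-$ in its class in $H_2(P^+)$.
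\end{definition}

This section is devoted to the following result.

\begin{proposition}\label{Prop:covering}
There is a subgroup $\Gamma_2<\Gamma$ of finite index that satisfies (b) and (c) of Theorem~\ref{Thm:main}, and such that:
\begin{enumerate}[(a)]
\item $P=|\HH/\Gamma_2|$ is a closed manifold and $P^+$ admits a hyperbolic metric;
\item the singular locus $L$ is a disjoint union of essential simple closed curves on a taut surface $\Sigma\subset P$, and their tubular neighborhoods are solid tori.
\end{enumerate}
\end{proposition}

We may assume that $\Gamma_*$ preserves the orientation. Let $r_1,\dots,r_s$ represent the conjugacy classes of rotations of $\Gamma$, with orders $n_1,\dots,n_s$. We fix a large $R$, depending only on these orders and specified in Lemma~\ref{Lem:hyperbolic}.

\subsection{A free product}

For $1\leq i\leq s$, let $K_i$, $\Sigma_i$, $L_i$ and $F_i$ be given by Proposition~\ref{Prop:block} for $r_i$. Let $K_0<\Gamma$ be any closed quasi-Fuchsian group, with level surface $\Sigma_0$. Choose elements $g_1,\dots,g_t$ of infinite order, one in each coset of $\Gamma_*$.

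Each of the quotients $\HH/K_i$ and $\HH/\langle g_j\rangle$ contains a closed half-space that is embedded up to infinity and misses the surface and the tubes. Conjugate each group by a high power of a suitable loxodromic element of $\Gamma_*$, so that the complementary half-spaces in $\HH$ have disjoint closures in $\HH\cup\partial_\infty\HH$. This does not change the images in $\Gamma/\Gamma_*$. By Klein's combination theorem the groups generate a free product
$$
K=K_0*\cdots*K_s*\langle g_1\rangle*\cdots*\langle g_t\rangle .
$$
It has non-empty domain of discontinuity, so it is quasiconvex. It satisfies (b) and (c) of Theorem~\ref{Thm:main}.

The orbifold $\HH/K$ is obtained by removing the half-spaces and attaching what remains, along planes, to their common intersection. Let $Y=|\HH/K|$. It contains the disjoint surfaces $\Sigma_i$; we co-orient them and call their union $\Sigma_Y$. The singular locus is $L_Y=\bigcup L_i$, with embedded tubes of radius $R$. Moreover $Y^+$ is homotopy equivalent to a wedge of the components of $\Sigma_Y^+$ and some circles.

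Fix a compact connected suborbifold $Z\subset\HH/K$ that contains $\Sigma_Y$ and the tubes in its interior, and whose fundamental group maps onto $K$. Put $m=n_1\cdots n_s$. For a loop $\gamma$ missing the singular locus, define by intersection numbers
\begin{equation}\label{eq:eta}
\eta(\gamma)=\sum_{i=1}^s\frac{m}{n_i}\,(\gamma\cdot F_i)\ \in\ \Z/m\Z .
\end{equation}
A meridian of $L_i$ is sent to an element of order $n_i$. Hence $\eta$ is a homomorphism on $K$ with torsion-free kernel.

\subsection{Control of the torsion}

Subgroups of finite index containing $K$ may have torsion that does not come from $K$. We remove it in two steps.

By (A), there is a torsion-free, compact special, normal subgroup $N_0<\Gamma$ of finite index, with $N_0\subset\Gamma_*$ and $K\cap N_0\subset\ker\eta$. Extend $\eta$ to $KN_0$ by declaring it trivial on $N_0$. Below, $N$ denotes a normal subgroup of finite index of $\Gamma$ contained in $N_0$. A property holds for \emph{small} $N$ if it holds for all such $N$ contained in some fixed subgroup of finite index.

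The next lemma is a profinite compactness argument. Lafont, Rao and Sun use a similar one for torsion-free subgroups in \cite[Proposition~5.1]{LRS}.

\begin{lemma}\label{Lem:torsion}
For small $N$, every non-trivial element $x\in KN$ of finite order is a rotation and satisfies $\eta(x)\neq0$.
\end{lemma}

\begin{proof}
We take closures in the profinite completion $\widehat\Gamma$. Subgroups of finite index in $K$ are separable in $\Gamma$, so their closures are their profinite completions. Both $\eta$ and the orientation character $w$ extend continuously to $\overline{KN_0}$.

Let $x\in\overline K$ be non-trivial and of finite order. The kernel of $\eta|_K$ is the fundamental group of a compact aspherical 3-manifold. It is good in the sense of Serre, see \cite{AFW}. So its completion has finite cohomological dimension and is torsion free, whence $\eta(x)\neq0$. The character $w|_K$ vanishes on the factors $K_i$, so it lifts to a homomorphism $K\to\Z$. As $\widehat\Z$ is torsion free, $w(x)=0$.

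Let $\mathcal T$ be the set of $\widehat\Gamma$-conjugates of the non-trivial torsion elements of $\Gamma$. It is a finite union of conjugacy classes, hence compact. We have shown that the compact set
$$
\{x\in\mathcal T\cap\overline{KN_0} : \eta(x)=0\ \text{ or }\ w(x)\neq0\}
$$
is disjoint from $\overline K=\bigcap_N\overline{KN}$. It is therefore disjoint from $\overline{KN}$ for small $N$.
\end{proof}

Put $K_*=K\cap N_0$. Fix $N$ small enough that Lemma~\ref{Lem:torsion} applies and that, with $\Gamma_1=KN$:
\begin{enumerate}[(i)]
\item $Z$ embeds as a suborbifold of $\HH/\Gamma_1$;
\item $K_*$ is a retract of $K_*N$.
\end{enumerate}
Both are possible by (A). For (i), lift $Z$ to a compact subset of $\HH$. Only finitely many elements of $\Gamma\setminus K$ fail to move this set off itself, and separability of $K$ excludes them from $KN$.

By Lemma~\ref{Lem:torsion}, the finite subgroups of $\Gamma_1$ are cyclic groups of rotations. So the singular locus of $\HH/\Gamma_1$ is a link $L_Y\sqcup L_0$, where $L_0$ misses $Z$. Formula~\eqref{eq:eta}, read now in $\HH/\Gamma_1$, defines a second homomorphism $\eta'\colon\Gamma_1\to\Z/m\Z$. It agrees with $\eta$ on $K$, because $K$ is generated by loops in $Z$. It vanishes on the meridians of $L_0$, whereas $\eta$ is injective on their local groups. Set
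$$
\Gamma_2=\ker(\eta-\eta')<\Gamma_1 .
$$

This group contains $K$, so it satisfies (b) and (c) of Theorem~\ref{Thm:main}. There are no singular points of $\HH/\Gamma_2$ over $L_0$. Since $\Gamma_2$ is normal in $\Gamma_1$ and contains $K$, the preimage of $Z$ is a disjoint union of copies of $Z$. Let $\Sigma$ be the union of the copies of $\Sigma_Y$. Then $P=|\HH/\Gamma_2|$ is a closed manifold, the singular locus $L$ consists of essential curves of $\Sigma$, and $L$ has embedded solid torus neighborhoods of radius $R$.

\subsection{The underlying manifold}

The next two lemmas complete the proof of Proposition~\ref{Prop:covering}.

\begin{lemma}\label{Lem:hyperbolic}
If $R$ is large enough, then $P^+$ admits a hyperbolic metric.
\end{lemma}

\begin{proof}
We modify the metric in the tubes, following Gromov and Thurston \cite{GT}. Around a component of order $n$ it is $d\rho^2+f^2d\theta^2+g^2dh^2$, where $\theta\in\R/2\pi\Z$, $f=\frac1n\sinh\rho$ and $g=\cosh\rho$. The functions
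$$
f_0=\sinh(\rho-\log n),\qquad g_0=n\cosh(\rho-\log n)
$$
define a non-singular hyperbolic solid torus with core $\rho=\log n$. On $[R-1,R]$, the ratios $f_0/f$ and $g_0/g$ tend to $1$ in the $C^2$ norm as $R\to\infty$. Interpolating on this interval gives a smooth metric on $P$ with curvature close to $-1$. The lemma follows from geometrization.
\end{proof}

\begin{lemma}\label{Lem:taut}
The surface $\Sigma$ is taut in $P$.
\end{lemma}

\begin{proof}
We first treat surfaces that miss the singular locus. Let $T\subset P^+\setminus L^+$ be a closed oriented surface with $[T]=k[\Sigma^+]$, $k\geq1$. We claim that
\begin{equation}\label{eq:norm}
\chi_-(T)\geq k\,\chi_-(\Sigma^+).
\end{equation}

The orientable manifold $M=\HH/(\Gamma_2\cap K_*N)$ is a branched covering of $P^+$, say of degree $d$. Push $\Sigma_Y$ slightly off $L_Y$ inside $Z$, and push $\Sigma$ accordingly. Let $S$ and $T_M$ be the preimages in $M$ of this surface and of $T$. They are unbranched coverings of degree $d$ of $\Sigma^+$ and $T$, and $[T_M]=k[S]$. Consider the composition
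$$
f\colon M\longrightarrow\HH/K_*N\longrightarrow\HH/K_*\longrightarrow Y^+,
$$
whose middle map is induced by the retraction (ii).

Since $\Gamma_1/K_*N\cong K/K_*$, the covering $\HH/K_*\to\HH/K_*N$ identifies the full preimages of $Z$ in these two manifolds. Therefore $f|_S$ is homotopic to an orientation-preserving covering of $\Sigma_Y^+$, of the same degree $e$ over every component. It follows that $f_*[T_M]=ke[\Sigma_Y^+]$.

Up to homotopy, $Y^+$ consists of the components of $\Sigma_Y^+$ joined by a graph. Make $f|_{T_M}$ transverse to the midpoints of the edges and compress $T_M$ along their preimages. This does not increase $\chi_-$, and each resulting component can be homotoped into a single surface. Kneser's inequality for maps between surfaces gives
$$
d\,\chi_-(T)=\chi_-(T_M)\geq ke\,\chi_-(\Sigma_Y^+)=k\,\chi_-(S)=kd\,\chi_-(\Sigma^+),
$$
which is \eqref{eq:norm}. In particular $\Sigma^+$ is incompressible, because a compression can be performed on a parallel copy, away from $L^+$.

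Now let $T\subset P^+$ be any incompressible surface minimizing $\chi_-$ in the class $[\Sigma^+]$. As $P^+$ is irreducible, we may assume that the curves of $T\cap\Sigma^+$ are essential in both surfaces, and that $T$ is vertical in a collar of $\Sigma^+$. Let $T_j$ be the oriented double curve sum of $T$ with $j$ parallel copies of $\Sigma^+$. It has no spherical components, so
$$
\chi_-(T_j)=\chi_-(T)+j\,\chi_-(\Sigma^+).
$$

The class dual to $[T]=[\Sigma^+]$ restricts to zero on $\Sigma^+$. Hence there is an integer-valued function on $\Sigma^+\setminus T$ that jumps by one across each co-oriented curve. This function records how the sheets of $T_j$ change level in the collar. If $j$ exceeds its oscillation, then $T_j$ contains a closed graph over each component of $\Sigma^+$. A nearby parallel copy of this graph misses $T_j$. So a vertical isotopy makes $T_j$ disjoint from $\Sigma^+$, and thus from $L^+$. Applying \eqref{eq:norm} to $T_j$, with $k=j+1$, gives $\chi_-(T)\geq\chi_-(\Sigma^+)$.
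\end{proof}

\section{Fibered classes}\label{S:classes}

Let $P$, $\Sigma$ and $L$ be as in Proposition~\ref{Prop:covering}, and let $\xi\in H^1(P;\Z)$ be dual to $\Sigma$. By Mostow rigidity, $\pi=\pi_1(P)$ is a torsion-free cocompact lattice in $\mathrm{Isom}(\HH)$. We keep the name of a cohomology class after pulling it back. A real class is \emph{fibered} if it is represented by a closed 1-form without zeros.

\begin{proposition}\label{Prop:classes}
Let $\pi_*<\pi$ be normal of finite index. There are a finite covering $P'\to P$, whose group $\pi'$ maps onto $\pi/\pi_*$, and a class $\psi\in H^1(P';\Q)$ such that:
\begin{enumerate}[(a)]
\item $\psi$ is non-zero on every component of the preimage $L'$ of $L$;
\item for all small $\varepsilon>0$, the class $\xi+\varepsilon\psi$ is fibered on $(P')^+$.
\end{enumerate}
\end{proposition}

Note that $\psi$ is defined on $P'$ itself, and not only on its orientation covering. We obtain $P'$ by applying Kielak's theorem to a quotient of $\pi$.

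\subsection{A special quotient}

We use the following result of Futer and Wise \cite[Lemma~3.4 and Theorem~3.5]{FW}. Let $X$ be a compact non-positively curved cube complex with hyperbolic fundamental group, and let $\langle X\mid Y_1,\dots,Y_t\rangle$ be a $C'(1/20)$ cubical presentation. Suppose that each $Y_i$ is compact and deformation retracts to a closed combinatorial geodesic. Suppose also that each hyperplane of $Y_i$ has contractible complement and an embedded carrier, of diameter less than $1/20$ of the systole of $Y_i$. Then the group of the presentation is hyperbolic, and it acts properly and cocompactly on a CAT(0) cube complex.

\begin{lemma}\label{Lem:quotient}
Let $\mathcal H$ be a finite family of quasiconvex subgroups of infinite index in $\pi$. There is an epimorphism $\alpha\colon\pi\to G$, with $G$ virtually RFRS, which is injective on each member of $\mathcal H$ and whose kernel maps onto $\pi/\pi_*$.
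\end{lemma}

\begin{proof}
By (A), $\pi=\pi_1(X)$ for a compact non-positively curved cube complex $X$. After passing to the essential core and subdividing, the hyperplane stabilizers have infinite index, and every non-trivial element has a combinatorial axis. These stabilizers are quasiconvex, and we add representatives of them to $\mathcal H$.

Choose $g_1,\dots,g_t$, one in each coset of $\pi_*$, so that no non-zero power of $g_i$ is conjugate into a member of $\mathcal H$ or into $\langle g_j\rangle$, $j\neq i$. This can be done inductively. Indeed, the axes of the elements of a coset are dense in the space of geodesics of $\HH$. The excluded axes have both endpoints in a translate of one of finitely many limit sets, so they lie in a locally finite union of closed nowhere dense sets.

Let $u_i$ be the primitive root of $g_i$, and let $\widetilde Y_i\subset\widetilde X$ be the convex hull of a combinatorial axis of $u_i$. By hyperbolicity, $\langle u_i\rangle$ acts cocompactly on $\widetilde Y_i$. Our choice of the $g_i$ gives a uniform bound on the diameters of the intersections of $\widetilde Y_i$ with hyperplane carriers, and with the translates of the $\widetilde Y_j$ other than itself.

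Put $Y_i=\widetilde Y_i/\langle g_i^k\rangle$. Its systole tends to infinity with $k$. So, for large $k$, the presentation is $C'(1/20)$ and the carriers in $Y_i$ are embedded and small. Each hyperplane $V$ of $\widetilde Y_i$ crosses the axis. The complement of its image in $Y_i$ is the convex region between $V$ and $g_i^kV$, hence contractible. By the theorem of Futer and Wise and by (A), the group
$$
G=\pi/\langle\!\langle g_1^k,\dots,g_t^k\rangle\!\rangle
$$
is virtually RFRS for all large $k$.

This group is a Dehn filling of $\pi$ relative to the subgroups $\langle u_i\rangle$. A quasiconvex subgroup that meets all conjugates of the peripheral subgroups trivially injects in all sufficiently long fillings \cite[\S4]{AGM}. This applies to the members of $\mathcal H$. Finally, take $k$ large and congruent to $1$ modulo the order of $\pi/\pi_*$.
\end{proof}

\subsection{Novikov homology}

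For $\psi\colon G\to\R$, the Novikov ring $\Nov(G,\psi)$ consists of the formal sums $\sum a_gg$, $a_g\in\Q$, with finitely many non-zero terms in each sublevel set of $\psi$. We need three results.

\begin{enumerate}
\item[(D)] (Herrmann \cite[Theorems~1.1 and~1.2]{Herrmann}.) Cut a closed orientable irreducible 3-manifold along an incompressible norm-minimizing surface without spheres. If $Q$ is the result and $\partial_+Q$ is the part of its boundary where the co-orientation points outwards, then the $\ell^2$-Betti numbers of $(Q,\partial_+Q)$ vanish.
\item[(E)] (Kielak \cite[Theorem~5.2]{Kielak}.) Let $G$ be finitely generated and RFRS, and let $C$ be a finite complex of finitely generated free $\Q G$-modules with vanishing $\ell^2$-Betti numbers. There are a subgroup $G'$ of finite index and a non-empty open set of classes $\psi\in H^1(G';\R)$ for which $\Nov(G',\psi)\otimes_{\Q G'}C$ is acyclic.
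\item[(F)] (Sikorav, see \cite[\S3]{Kielak}; Bieri, Neumann and Strebel \cite{BNS}.) If $G$ is finitely generated, $\varphi\neq0$ and $H_1(G;\Nov(G,\varphi))=0$, then $\varphi$ lies, up to the sign convention, in the Bieri--Neumann--Strebel invariant. Membership passes to subgroups of finite index. For a closed orientable hyperbolic 3-manifold, this invariant consists of the fibered classes.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{Prop:classes}]
Let $Q$ be $P$ cut along $\Sigma$. Applying (D) to $P^+$, every component $(Q_a,\partial_+Q_a)$ has vanishing $\ell^2$-Betti numbers. In particular $\chi(\partial_+Q_a)=\chi(\partial_-Q_a)<0$.

The group $\pi_1(Q_a)$ injects in $\pi$ with infinite index. If it is not quasiconvex, then by (B) it is a surface group. In that case $Q_a$ is an interval bundle, hence the product $\partial_+Q_a\times[0,1]$.

Apply Lemma~\ref{Lem:quotient} to the family $\mathcal H$ formed by the groups of the non-product components of $Q$ and of the components of $L$. For $H\in\mathcal H$, let $C_H$ be the cellular chain complex over $\Q H$ of the corresponding pair $(Q_a,\partial_+Q_a)$, or of the corresponding circle. Since $\alpha$ is injective on each $H$, the complex
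$$
C=\bigoplus_{H\in\mathcal H}\Q G\otimes_{\Q H}C_H
$$
has vanishing $\ell^2$-Betti numbers. Restrict it to an RFRS subgroup of finite index and apply (E). We get $G'<G$ and a rational class $\psi$ such that $\Nov(G',\psi)\otimes_{\Q G'}C$ is acyclic, hence contractible. Set $\pi'=\alpha^{-1}(G')$ and pull $\psi$ back to $\pi'$. As $\pi'$ contains $\ker\alpha$, it maps onto $\pi/\pi_*$.

Over $\Q G'$, the complex $C$ splits according to double cosets. There is one summand $\Q G'\otimes_{\Q H'}C_{H'}$ for each component of the preimage in $P'$ of a non-product $Q_a$ or of $L$, where $H'$ is the group of that component. Take a chain contraction of this summand over $\Nov(G',\psi)$ and discard the terms not supported in $H'$. The boundary matrices have entries in $\Q H'$, so what remains is a contraction over $\Nov(H',\psi)$.

For a component $c$ of $L'$, this says that $c-1$ is invertible in $\Nov(\langle c\rangle,\psi)$. Hence $\psi(c)\neq0$, which proves (a).

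Let $\Sigma'$ be the preimage of $\Sigma$, and let $Q'$ be $P'$ cut along $\Sigma'$. We have a Novikov contraction for the relative complex of each non-product component of $Q'$. For the product components there is already one over the group ring.

Triangulate $P'$ with $\Sigma'$ as a subcomplex, so that its open cells correspond to those of $Q'\setminus\partial_+Q'$. Choose a function $Q'\to[0,1]$ equal to $0$ exactly on $\partial_-Q'$ and to $1$ exactly on $\partial_+Q'$. It defines a map $P'\to\R/\Z$ representing $\xi$, which we lift to a real function on the universal covering. Choose the lifts of all components of $Q'$, and of their cells, between the levels $0$ and $1$. In the resulting bases, the boundary operator of $P'$ over $\Q\pi'$ is
$$
\partial=\partial_0+\partial_1 .
$$
Here $\partial_0$ is the block diagonal boundary operator of $(Q',\partial_+Q')$, supported in $\ker\xi$. The term $\partial_1$ comes from the faces in $\partial_+Q'$, and it is supported in $\{\xi=1\}$.

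Truncate the block diagonal contraction of $\partial_0$ at a high value of $\psi$. This gives a matrix $s$ over $\Q[\ker\xi]$ with $\partial_0s+s\partial_0=1-u$, where $u$ is supported in $\{\xi=0,\ \psi>0\}$. Then
$$
\partial s+s\partial=1-u+v,
$$
where $v=\partial_1s+s\partial_1$ has finite support in $\{\xi=1\}$. For small $\varepsilon>0$, the class $\varphi=\xi+\varepsilon\psi$ is non-zero and positive on the supports of $u$ and $v$. So $1-u+v$ is invertible over $\Nov(\pi',\varphi)$. A complex with a null-homotopic automorphism is acyclic. Since $P'$ is aspherical, (b) follows from (F).
\end{proof}

\section{Transversality to the singular locus}\label{S:transverse}

The following lemma adds one term to the forms that Thurston uses in \cite{Thurston} to describe fibered faces.

\begin{lemma}\label{Lem:transverse}
Let $M$ be a closed oriented hyperbolic 3-manifold, $\Sigma\subset M$ a taut surface dual to $\xi$, and $L\subset\Sigma$ a closed 1-manifold. Let $\varphi$ be a rational fibered class that is non-zero on each component of $L$. Assume that $\xi$ lies in the closure of the fibered cone of $\varphi$. Then, for large $\lambda$, the class $\varphi+\lambda\xi$ is represented by a closed form without zeros whose kernel is transverse to $L$.
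\end{lemma}

\begin{proof}
Let $\omega$ be a closed form without zeros representing $\varphi$, and let $e$ be the Euler class of its kernel. On the closed fibered cone the Thurston norm equals $-e$ \cite{Thurston}, so $\chi(\Sigma)=e([\Sigma])$.

By the general position theorem of Roussarie and Thurston, after an isotopy each component of $\Sigma$ is a leaf or has only saddle tangencies. See \cite[Theorem~4]{Thurston}, and \cite{GY} for disconnected surfaces. The equality $\chi(\Sigma)=e([\Sigma])$ forces the co-orientations to agree at every tangency. We apply the inverse isotopy to $\omega$, so that $\Sigma$ and $L$ stay in place. There is then a collar $\Sigma\times[-1,1]$, with $\Sigma=\{t=0\}$ co-oriented by $dt$, on which $\omega$ is nowhere a negative multiple of $dt$.

The periods of $\omega$ on $L$ are non-zero. So there is a function $f$, supported in $\{|t|<1/2\}$, such that $\omega+df$ restricts to $L$ without zeros. Take $b(t)\geq0$ of integral one, supported in $(-1,1)$ and positive on $[-1/2,1/2]$. Put
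$$
\omega_\lambda=\omega+df+\lambda\,b(t)\,dt .
$$
This closed form represents $\varphi+\lambda\xi$, and it restricts to $L$ as $\omega+df$. For $|t|\leq1/2$ we have $\omega_\lambda(\partial_t)>0$ when $\lambda$ is large. In the rest of the collar $\omega_\lambda=\omega+\lambda b\,dt$, which has no zeros by the choice of the collar. Outside the collar, $\omega_\lambda=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Take $\Gamma_2$ from Proposition~\ref{Prop:covering}. Forgetting the orbifold structure gives an epimorphism $q\colon\Gamma_2\to\pi=\pi_1(P)$ that kills all rotations. Apply Proposition~\ref{Prop:classes} with $\pi_*=q(\Gamma_2\cap\Gamma_*)$, and set $\Gamma'=q^{-1}(\pi')$. This group contains every rotation of $\Gamma_2$, and it has the same image as $\Gamma_2$ in $\Gamma/\Gamma_*$. This proves (b) and (c).

The orbifold $\HH/\Gamma'$ has underlying manifold $P'$ and singular locus $L'$. The surface $\Sigma'$ is taut, because tautness lifts to finite coverings \cite[Corollary~6.13]{Gabai}. On $(P')^+$, the classes $\xi+\varepsilon\psi$ with small $\varepsilon>0$ lie in a single fibered cone, whose closure contains $\xi$. They are non-zero on each component of $(L')^+$, since $\xi$ vanishes there. By Lemma~\ref{Lem:transverse}, some integral class $\varphi\in H^1(P';\Z)$ pulls back to the class of a fibration of $(P')^+$ transverse to $(L')^+$.

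Let $E$ be the exterior of $L'$ in $P'$. This fibration restricts to a fibration of $E^+$. Hence $E$ is irreducible and aspherical, and the kernel of $\varphi$ on $\pi_1(E)$ is finitely generated. By Stallings' fibration theorem \cite{Stallings}, $E$ fibers over the circle in the class $\varphi$. On each boundary torus, $\varphi$ is non-zero and kills the meridian. So the fibration extends over the solid tori by meridian discs. This gives a fibration of $P'$ transverse to $L'$, which proves (a).
\end{proof}

\begin{remark}\label{Rem:optimal}
If $\HH/\Gamma'$ fibers over the circle, then every non-trivial finite subgroup of $\Gamma'$ is generated by a rotation. Indeed, at a fixed point such a subgroup preserves the gradient of the fibration, so it lies in $\mathrm O(2)$. If it contained a reflection, a manifold covering would contain a closed totally geodesic surface tangent to this gradient. That surface would have zero Euler characteristic, which is impossible.
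\end{remark}

\begin{corollary}\label{Cor:actions}
Let $A$ be a finite group of isometries of a closed connected hyperbolic 3-manifold $M$. The action lifts to a connected finite covering $M'$ that has an $A$-invariant fibration $M'\to S^1$, with possibly disconnected fibers. Every element of $A$ that acts as a rotation around some point of $M$ has fixed points in $M'$.
\end{corollary}

\begin{proof}
Let $\Gamma$ be the group of all lifts of elements of $A$ to $\HH$, and let $\Gamma_*=\pi_1(M)$. Take $\Gamma'$ from Theorem~\ref{Thm:main} and put $M'=\HH/(\Gamma'\cap\Gamma_*)$. By (c), the group $A\cong\Gamma'/(\Gamma'\cap\Gamma_*)$ acts on $M'$, and by (a) the quotient fibers. By (b) and (c), every rotation of $\Gamma$ is conjugate into $\Gamma'$ by an element of $\Gamma_*$. Such a conjugation does not change its image in $A$.
\end{proof}

\section{Example: the Fibonacci manifolds}\label{S:example}

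For $n\geq4$, let $O_n=\HH/\Gamma_n$ be the orbifold with underlying space $S^3$ and singular locus the figure eight knot, of order $n$. Its cyclic covering of degree $n$ is the Fibonacci manifold $M_n$ \cite{HKM}.

The group $\Gamma_n$ has finite abelianization, so $O_n$ does not fiber. It is normally generated by a meridian, which is a rotation of order $n$. Hence no proper normal subgroup contains this rotation, and the covering in Theorem~\ref{Thm:main} \emph{cannot be regular}. The underlying space of $O_n$ has no non-trivial coverings, so the branching in Section~\ref{S:covering} cannot be avoided either.

Nevertheless, by Corollary~\ref{Cor:actions}, a generator of the deck group of $M_n\to O_n$ lifts to an isometry of order $n$ of a fibered finite covering. This lift preserves the fibration and has fixed points, so it preserves each connected fiber. Thus $M_n$ is finitely covered by the mapping torus of a pseudo-Anosov class that commutes with a surface diffeomorphism of order $n$ with a fixed point.

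\begin{thebibliography}{99}

\bibitem{AM} W.~Abikoff and B.~Maskit, Geometric decompositions of Kleinian groups, \emph{Amer. J. Math.} 99 (1977).

\bibitem{Agol04} I.~Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.

\bibitem{Agol08} I.~Agol, Criteria for virtual fibering, \emph{J. Topol.} 1 (2008).

\bibitem{Agol13} I.~Agol, The virtual Haken conjecture, with an appendix by I.~Agol, D.~Groves and J.~Manning, \emph{Doc. Math.} 18 (2013).

\bibitem{AGM} I.~Agol, D.~Groves and J.~F. Manning, Residual finiteness, QCERF and fillings of hyperbolic groups, \emph{Geom. Topol.} 13 (2009).

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-manifold groups}, EMS, 2015.

\bibitem{BC} M.~Baker and D.~Cooper, A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds, \emph{J. Topol.} 1 (2008).

\bibitem{BW} N.~Bergeron and D.~T. Wise, A boundary criterion for cubulation, \emph{Amer. J. Math.} 134 (2012).

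\bibitem{BNS} R.~Bieri, W.~D. Neumann and R.~Strebel, A geometric invariant of discrete groups, \emph{Invent. Math.} 90 (1987).

\bibitem{CG} D.~Calegari and D.~Gabai, Shrinkwrapping and the taming of hyperbolic 3-manifolds, \emph{J. Amer. Math. Soc.} 19 (2006).

\bibitem{Canary} R.~D. Canary, A covering theorem for hyperbolic 3-manifolds and its applications, \emph{Topology} 35 (1996).

\bibitem{CF} D.~Cooper and D.~Futer, Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds, \emph{Geom. Topol.} 23 (2019).

\bibitem{CW} D.~Cooper and G.~S. Walsh, Virtually Haken fillings and semi-bundles, \emph{Geom. Topol.} 10 (2006).

\bibitem{FK} S.~Friedl and T.~Kitayama, The virtual fibering theorem for 3-manifolds, \emph{Enseign. Math.} 60 (2014).

\bibitem{FW} D.~Futer and D.~T. Wise, Cubulating random quotients of hyperbolic cubulated groups, arXiv:2106.04497.

\bibitem{Gabai} D.~Gabai, Foliations and the topology of 3-manifolds, \emph{J. Differential Geom.} 18 (1983).

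\bibitem{GY} D.~Gabai and M.~Yazdi, The fully marked surface theorem, \emph{Acta Math.} 225 (2020).

\bibitem{Gitik} R.~Gitik, Ping-pong on negatively curved groups, \emph{J. Algebra} 217 (1999).

\bibitem{GT} M.~Gromov and W.~Thurston, Pinching constants for hyperbolic manifolds, \emph{Invent. Math.} 89 (1987).

\bibitem{HW} F.~Haglund and D.~T. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008).

\bibitem{HKM} H.~Helling, A.~C. Kim and J.~L. Mennicke, A geometric study of Fibonacci groups, \emph{J. Lie Theory} 8 (1998).

\bibitem{Herrmann} G.~Herrmann, Sutured manifolds and $\ell^2$-Betti numbers, arXiv:1804.09519.

\bibitem{KM} J.~Kahn and V.~Markovic, Immersing almost geodesic surfaces in a closed hyperbolic three manifold, \emph{Ann. of Math.} 175 (2012).

\bibitem{Kielak} D.~Kielak, Residually finite rationally solvable groups and virtual fibring, \emph{J. Amer. Math. Soc.} 33 (2020).

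\bibitem{LRS} J.-F. Lafont, Z.~Rao and H.~Sun, Surface subgroups with prescribed finite quotients, arXiv:2611.13458.

\bibitem{Stallings} J.~Stallings, On fibering certain 3-manifolds, in \emph{Topology of 3-manifolds and related topics}, Prentice-Hall, 1962.

\bibitem{Thurston} W.~P. Thurston, A norm for the homology of 3-manifolds, \emph{Mem. Amer. Math. Soc.} 59 (1986), no.~339.

\end{thebibliography}

\end{document}
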